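\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{{\mathcal L}}

\begin{document}

\title{Integral ratios of factorials and Barnes integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The numbers
\[
\frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!},\qquad n=0,1,2,\ldots,
\]
which lie behind Chebyshev's bounds for the prime counting function, are
integers, and their generating series is an algebraic function.
Rodriguez-Villegas \cite{RV} discovered that for ratios of this shape the
two properties are equivalent. This note gives a direct proof of his
theorem, based on one contour integral and one partial fraction expansion.

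Let $\gamma=(\gamma_\nu)_{\nu\geq1}$ be a finitely supported sequence of
integers, and put
\[
u_n:=\prod_{\nu}(\nu n)!^{\gamma_\nu},\qquad
u(\lambda):=\sum_{n\geq0}u_n\lambda^n,\qquad
d:=-\sum_\nu\gamma_\nu .
\]
As in \cite{RV}, call $\gamma$ {\it regular} if $\sum_\nu\nu\gamma_\nu=0$
and {\it integral} if all the $u_n$ are integers.

\begin{thm}[Rodriguez-Villegas]
For regular $\gamma\neq0$, the series $u$ is algebraic over $\Q(\lambda)$
if and only if $\gamma$ is integral and $d=1$.
\end{thm}

The proof in \cite{RV}, written out in detail by Bober \cite{Bo}, reduces
this to the interlacing criterion of Beukers and Heckman
\cite[Theorem 4.8]{BH}. That criterion in turn rests on the local theory of
the hypergeometric differential equation, the irreducibility of its
monodromy, Levelt's rigidity theorem, and the signature of an invariant
Hermitian form. (It also follows from Katz's work on $p$-curvature; see
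\cite[\S2]{FY}.) We keep the central idea of \cite{BH}, that integrality and
a definite form together force finiteness, but we need no differential
equation, irreducibility, rigidity or signature formula. Instead we write
down a polynomial that has $u$ as a root. Apart from elementary complex
analysis and the formulas of Legendre, Stirling and Euler, the only result
we quote is Eisenstein's theorem: {\it if a series in $\Q[[\lambda]]$ is
algebraic over $\Q(\lambda)$, then only finitely many primes divide the
denominators of its coefficients} (see \cite[\S2]{FY}).

\medskip

We start by showing that an algebraic $u$ has integer coefficients. This
step is the usual one, going back to Landau \cite{L}; compare
\cite[\S3]{Bo}. Fix a positive common multiple $N$ of the $\nu$ with
$\gamma_\nu\neq0$. The {\it Landau function}
\[
\LL(x):=\sum_\nu\gamma_\nu\lfloor\nu x\rfloor
\]
has period $1$, is constant on each interval $[j/N,(j+1)/N)$ with $j\in\Z$,
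and vanishes on $[0,1/N)$. By Legendre's formula
$v_p(u_n)=\sum_{k\geq1}\LL(n/p^k)$ for every prime $p$, so $\gamma$ is
integral if $\LL\geq0$. On the other hand, if $p>N$ then every value of
$\LL$ is taken at some $n/p$ with $0\leq n<p$, and for such $n$ we have
$v_p(u_n)=\LL(n/p)$. So if $\LL$ takes a negative value, every prime $p>N$
divides some denominator. Hence $\gamma$ is integral exactly when
$\LL\geq0$, and by Eisenstein's theorem this is the case if $u$ is
algebraic.

Now $\LL(x)+\LL(-x)=d$ for $x\notin\frac1N\Z$, and
$\LL(1/\nu)=\gamma_\nu\neq0$ for the largest $\nu$ in the support of
$\gamma$. Therefore
\begin{equation}\label{landau}
\gamma\text{ integral}\quad\Longrightarrow\quad
0\leq\LL\leq d\ \text{ and }\ d\geq1 .
\end{equation}
In particular, we may assume $d\geq1$ in both halves of the theorem.

\medskip

To go further we need the analytic continuation of $u$. Write
$e(s):=e^{2\pi is}$ and $M:=\prod_\nu\nu^{\nu\gamma_\nu}$, and define
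\[
U(s):=M^{-s}\prod_\nu\Gamma(1+\nu s)^{\gamma_\nu},\qquad
\varphi(t):=\prod_\nu(1-t^\nu)^{\gamma_\nu}.
\]
The zeros and poles of $U$ are negative elements of $\frac1N\Z$. Those of
$\varphi$ are $N$-th roots of unity, and $t=1$ is a pole of order $d$. Also
$\varphi(0)=1$ and, by regularity, $\varphi(\infty)=(-1)^d$. Using
regularity again, Stirling's formula and the identities
$1-e(s)=-2i\,e(s/2)\sin\pi s$ and $\Gamma(1+s)\Gamma(1-s)=\pi s/\sin\pi s$
give
\begin{gather}
|U(s)|\asymp(1+|s|)^{-d/2}\qquad(\re s\geq0),\label{stirling}\\
\varphi(e(s))=i^d\prod_\nu(2\sin\pi\nu s)^{\gamma_\nu},\label{sine}\\
U(s)\,\varphi(e(s))=\frac{c}{s^d\,U(-s)},\label{reflection}
\end{gather}
with a constant $c\neq0$. The essential point is that {\it $U(s)$ has no
poles in $\re s\geq0$, while $U(s)\varphi(e(s))$ has none in $\re s<0$.}

Let $D$ be the set of $s\in\C$ at distance at least $1/(2N)$ from
$\frac1N\Z$. For $s\in D$ the point $e(s)$ stays away from the $N$-th roots
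of unity, so $1/\varphi(e(s))$ is bounded. By \eqref{stirling} and
\eqref{reflection}, $U$ is then bounded on all of $D$.

Let $V$ be the space of rational functions $g(t)$ that vanish at $\infty$
and whose poles are $N$-th roots of unity. For $g\in V$ and $z=x+iy$ in the
strip $0<x<1$, define the {\it Barnes integral}
\[
F_g(z):=\int_{\re s=-1/(2N)}U(s)\,g(e(s))\,e(sz)\,ds,
\]
the line being oriented upwards. Implied constants below depend only on
$\gamma$, $N$ and $g$. Both $g(e(s))$ and $e(s)g(e(s))$ are bounded on $D$,
so there the integrand is
\[
\ll e^{-2\pi y\re s}\,e^{-2\pi\delta|\im s|},\qquad\delta:=\min(x,1-x).
\]
Thus $F_g$ is holomorphic in the strip. The same bound lets us move the line
to infinity through the lines $\re s\in\frac1N(\Z+\frac12)$, to the right if
$y>0$ and to the left if $y<0$. We obtain
\begin{equation}\label{series}
F_g(z)=\sum_{j\geq0}r_j(z)\quad(y>0),\qquad
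F_g(z)=-\sum_{j<0}r_j(z)\quad(y<0),
\end{equation}
where
\begin{equation}\label{residue}
r_j(z):=-2\pi i\Res_{s=j/N}U(s)\,g(e(s))\,e(sz)\ \ll\ e^{\pi(|z|-2jy)/N}.
\end{equation}
This estimate comes from integrating over the circle $|s-j/N|=1/(2N)$, which
lies in $D$, and it holds for all $z\in\C$. So the two series converge
locally uniformly in their whole half-planes, and they continue $F_g$
holomorphically to the connected domain
\[
\Omega:=\C\setminus\bigl((-\infty,0]\cup[1,\infty)\bigr).
\]
In the strip, the integral gives $F_g\ll e^{\pi|y|}/\delta$ and the series
give $F_g\ll e^{\pi|y|}(1+1/|y|)$. Since $\dist(z,\Z)\leq2\max(\delta,|y|)$,
it follows that
\begin{equation}\label{growth}
F_g(z)\ll e^{\pi|y|}\Bigl(1+\frac1{\dist(z,\Z)}\Bigr)\qquad(0<x<1).
\end{equation}
The series $u$ corresponds to $\omega(t):=1/(1-t)$, because \eqref{series}
gives
\begin{equation}\label{u}
F_\omega(z)=\sum_{n\geq0}U(n)\,e(nz)=u\bigl(e(z)/M\bigr)\qquad(y>0).
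\end{equation}

Define linear maps $A,B\colon V\to V$ by
\[
Ag:=\frac{g-g(0)\varphi}{t},\qquad Bg:=\frac{g-g(0)}{t}.
\]
Then
\begin{equation}\label{shift}
F_g(z)=F_{Bg}(z+1)\quad(y>0),\qquad F_g(z)=F_{Ag}(z+1)\quad(y<0).
\end{equation}
Indeed, replacing $z$ by $z+1$ multiplies the integrand by $t=e(s)$. So the
integrands for $(Bg,z+1)$ and $(Ag,z+1)$ differ from the one for $(g,z)$ by
$g(0)U(s)e(sz)$ and $g(0)U(s)\varphi(e(s))e(sz)$ respectively. The first of
these contributes nothing to the $r_j$ with $j\geq0$, and the second
contributes nothing to those with $j<0$.

Continuation by moving a contour is due to Barnes \cite{Ba}. The closest
precedents I know for \eqref{shift} are the computations of hypergeometric
monodromy by Golyshev and Mellit \cite{GM}, who use Fourier transforms of
gamma products, and by Beukers \cite{Be} and Molag \cite{Mo}, who use bases
of Barnes integrals. Here the integrals are indexed by rational functions,
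and we never need to know which of them are linearly independent.

\medskip

We can now finish the first half of the theorem. Suppose that $u$ is
algebraic and that $d\geq2$. Being algebraic over $\C(e(z))$ is preserved by
analytic continuation and by integer translations of $z$. So $F_\omega$ has
this property by \eqref{u}, and $F_{A\omega}$ has it by the second identity
in \eqref{shift}. Hence so does their difference $F_g$, where
\[
g:=\omega-A\omega=(\varphi-1)/t .
\]
This $g$ has a pole of order $d$ at $t=1$, and $U(0)=1$, so $r_0(z)$ is a
polynomial of degree exactly $d-1\geq1$. By \eqref{series} and
\eqref{residue}, $F_g(iy)=r_0(iy)+o(1)$ as $y\to+\infty$. Take a non-zero
polynomial $P$ with $P(e(z),F_g(z))=0$. After dividing by a power of the
first variable we may assume that $P(0,X)$ is not the zero polynomial. Since
$e(iy)$ decays exponentially and $F_g(iy)$ grows only polynomially, the
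relation gives $P(0,F_g(iy))\to0$. This is impossible, because
$|F_g(iy)|\to\infty$. Therefore $d=1$.

\medskip

For the other half, let $\gamma$ be integral with $d=1$. By \eqref{landau},
$\LL$ takes only the values $0$ and $1$. For real $x$, the order of
vanishing of $\varphi$ at $e(x)$ is $\sum_{\nu:\,\nu x\in\Z}\gamma_\nu$,
which is also the jump of $\LL$ at $x$. So the poles $\zeta$ of $\varphi$
are simple, and they occur where $\LL$ drops from $1$ to $0$. As
$\varphi(\infty)=-1$ and $\varphi(0)=1$, we have a partial fraction
expansion
\[
\alpha:=1+\varphi=\sum_\zeta\frac{m_\zeta}{1-t/\zeta},
\qquad m_\zeta\neq0,\qquad\sum_\zeta m_\zeta=2 .
\]
The $m_\zeta$ are {\it positive}. Indeed, \eqref{sine} shows that for
$x\notin\frac1N\Z$ the number $\varphi(e(x))/i$ is real with sign
$(-1)^{\LL(x)}$. It is therefore positive just to the right of a pole, and
\[
m_\zeta=\lim_{\varepsilon\to0^+}
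2\pi\varepsilon\,\varphi(\zeta e(\varepsilon))/i .
\]

Let $W\subset V$ consist of the functions
$g=\sum_\zeta a_\zeta/(1-t/\zeta)$ with $a_\zeta\in\C$, where $\zeta$ still
runs over the poles of $\varphi$. It contains $\omega$ and $\alpha$, and it
carries the positive definite Hermitian form
\[
H(g):=\sum_\zeta\frac{|a_\zeta|^2}{m_\zeta}.
\]
This is the form of \cite{BH}, which is described as a Bezoutian in
\cite{RV} and \cite{JRV}. In the present coordinates one sees directly that
$A$ and $B$ preserve $W$ and $H$. The map $B$ multiplies $a_\zeta$ by
$\zeta^{-1}$. Since $\alpha(0)=2$ we have $A=B\sigma$, where
$\sigma g:=g-g(0)\alpha$, and since $\sum_\zeta a_\zeta=g(0)$ we have
\[
H(\sigma g)=\sum_\zeta\frac{|a_\zeta-g(0)m_\zeta|^2}{m_\zeta}
=H(g)-2|g(0)|^2+2|g(0)|^2=H(g).
\]

Identify each $g$ with its Taylor series at $0$, and put
\[
S:=\{g\in W\cap\Z[[t]]\ :\ H(g)=H(\omega)\}.
\]
This set contains $\omega$. It is finite, because the Taylor coefficients
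$\sum_\zeta a_\zeta\zeta^{-k}$ of $g\in S$ have period $N$ in $k$ and, by
Cauchy--Schwarz, absolute value at most $\sqrt{2H(\omega)}$. As
$\varphi\in\Z[[t]]$, both $A$ and $B$ map $S$ to itself. Being isometries
they are injective, so each of them permutes $S$. Now consider the
polynomial
\begin{equation}\label{poly}
\prod_{g\in S}\bigl(X-F_g(z)\bigr).
\end{equation}
Its coefficients are holomorphic on $\Omega$, and by \eqref{shift} they have
period $1$ in the upper and in the lower half-plane. They are therefore
single-valued holomorphic functions of $\lambda=e(z)$ on
$\C\setminus\{0,1\}$. The strip $0<x<1$ has dense image in this set, so
\eqref{growth} bounds them by powers of $1/|\lambda|$, $1/|\lambda-1|$ and
$|\lambda|$ near $0$, $1$ and $\infty$ respectively. Hence they are rational
functions of $\lambda$. By \eqref{u}, $u(\lambda/M)$ is a root of
\eqref{poly}, so $P(\lambda,u(\lambda))=0$ for some non-zero
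$P\in\C[\lambda,X]$. This identity is a homogeneous linear system over $\Q$
in the coefficients of $P$, so it has a non-zero rational solution as well.
The theorem is proved.\qed

\medskip

To close, we point out how the ADE pattern noted in \cite{RV} appears in
this proof. We have $H(\alpha)=2$, and the inner product of $g\in W$ with
$B^{-k}\alpha$ is the $k$-th Taylor coefficient of $g$. So the vectors
$B^k\alpha$ generate a root lattice of ADE type, $W\cap\Z[[t]]$ is its
weight lattice, and $\sigma$ is the reflection in the root $\alpha$. By
\eqref{poly}, the degree of $u$ is at most the number of weights of norm
$H(\omega)=1/m_1=\prod_\nu\nu^{-\gamma_\nu}$. For $u_n=\binom{2n}{n}$ the
lattice is $A_1$ and $S=\{\pm\omega\}$, which matches
$u=(1-4\lambda)^{-1/2}$. For Chebyshev's ratio the lattice is $E_8$ and $S$
consists of its $846{,}720$ vectors of norm $30$, while the degree of $u$ is
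$483{,}840$ (see \cite{RV2} for the type and the degree).

\end{document}
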